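\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\rad{\operatorname{rad}}
\def\ara{\operatorname{ara}}
\def\adj{\operatorname{adj}}
\def\a{\mathfrak a}
\def\et{{\acute{e}t}}
\def\AA{\mathbb A}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\hX{\widehat X}
\def\hL{\widehat\Lambda}

\begin{document}

\title{The arithmetic rank of Segre products with a projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the arithmetic rank of the ideal of the Segre product
$X\times\PP^m\subset\PP^N$ for every smooth hypersurface $X$ of positive
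dimension, every $m\ge1$, and every characteristic. It is $N-1$ if $X$ is a
plane curve of degree at least three, and $N-2$ otherwise; smoothness is not
needed when $\dim X\ge2$. We also prove that $N-1$ equations suffice whenever
$X$ is a set-theoretic complete intersection of positive dimension, and that
this number is optimal if $X$ is moreover a smooth curve of positive genus.
\end{abstract}
\maketitle

For the Segre product $Z$ of a smooth hypersurface and a projective space,
Varbaro \cite{Va} asks: {\em What can we say about the number of defining
equations of $Z$?} The question grew out of a theorem of Singh and Walther
\cite{SW}, by which the ideal of $E\times\PP^1\subset\PP^5$ has arithmetic rank
four when $E$ is a smooth plane cubic and the characteristic is not three.

We compute the arithmetic rank in all cases of Varbaro's question. We also
extend the theorem of Singh and Walther to $C\times\PP^m$, where $C$ is any
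smooth curve of positive genus that is a set-theoretic complete intersection in
some projective space. A lemma on hyperplane sections reduces both problems to
factors of dimension at most two, and for these we construct the equations.

\section{The Segre embedding of $X\times\PP^m$}

We work over an algebraically closed field $K$ of any characteristic; for other
fields see Remark~\ref{fields}. The {\em arithmetic rank\/} $\ara\a$ of an
ideal $\a$ is the least number of elements, homogeneous or not, that generate
an ideal with the same radical. A closed set $X\subset\PP^n$ is a {\em
set-theoretic complete intersection\/} if it is the zero set of $n-\dim X$
forms. We write $\hX\subset K^{n+1}$ for the affine cone over $X$.

Let $m\ge1$ and $N=(n+1)(m+1)-1$, and view $\AA^{N+1}$ as the space of matrices
$(z_{ij})$ with $0\le i\le n$ and $0\le j\le m$. The cone over the Segre
embedding $X\times\PP^m\subset\PP^N$ is
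$$
Z(X,m)=\{\text{matrices of rank at most one whose columns lie in $\hX$}\}.
$$
Let $\a\subset K[z_{ij}]$ be its ideal. By the Nullstellensatz, $\ara\a$ is the
least number of polynomials with zero set $Z(X,m)$.

For $X=\PP^n$, Bruns and Schw\"anzl \cite{BS} proved that $\ara\a=N-2$. For a
smooth hypersurface $X$ of degree $d$, Varbaro \cite{Va} showed that the number
of equations is $N-2$, $N-1$, or $N$, and obtained sharper results for special
$X$. When $m=1$, he found the value $N-1$ for plane curves with $d\ge3$ that
meet some line in a single point. These form a family of codimension $d-3$,
containing the cubics of \cite{SW} and the Fermat curves, which had been
treated by Song (see \cite{Va}). Still for $m=1$, he found the upper bound
$N-1$ for general $X$ with $d\le2n-1$, and the value $N-2$ when the equation of
$X$ has the shape $x_n^d+\sum_{i\le n-3}x_iG_i$. For arbitrary $m$, he found
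the value $N-2$ for conics in characteristic other than two. The following
theorem places no restriction on $d$, on $m$, or on the lines meeting $X$.

\begin{theorem}\label{main}
Let $X\subsetneq\PP^n$ be a set-theoretic complete intersection of positive
dimension, let $m\ge1$, and let $\a$ be the ideal of
$X\times\PP^m\subset\PP^N$. Then
$$
N-2\le\ara\a\le N-1.
$$
Moreover:
\begin{enumerate}
\item If $X$ is a hypersurface and $n\ge3$, then $\ara\a=N-2$.
\item If $X$ is a curve and $H^1_\et(X;\ZZ/\ell\ZZ)\neq0$ for a prime $\ell$
invertible in $K$, for instance if $X$ is smooth of positive genus, then
$\ara\a=N-1$.
\item If $X$ is a hypersurface, then $\a$ is the radical of an ideal generated
by $N-1$ homogeneous polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
We assemble the results of the later sections. The lower bounds are
Theorem~\ref{lower}. For the upper bounds, note that a general hyperplane
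section of $X$ is a set-theoretic complete intersection of the same codimension
in that hyperplane. Proposition~\ref{reduce} with $c=1$ therefore reduces the
bound $N-1$, as well as (3), to the case $\dim X=m=1$. In this case they are
Theorem~\ref{curves} and Proposition~\ref{line}(1), respectively.
Proposition~\ref{reduce} with $c=2$ reduces the upper bound in (1) to the cases
where $X$ is a surface in $\PP^3$ and $m$ is $1$ or $2$. These are
Propositions~\ref{line}(2) and~\ref{plane}.
\end{proof}

We record a standard fact about minors; compare \cite[Lemma~5.9]{BV}. For a
matrix with two columns, let $[ij]$ be the minor on rows $i<j$. If the matrix
has rank two, its {\em pivot\/} is the pair $(i,j)$, where row $i$ is the first
nonzero row and row $j$ is the first row that is not a multiple of it. Then
\begin{equation}\label{pivot}
[ij]\neq0,\qquad\text{and}\qquad
[i'j']=0\ \text{ unless $i'\ge i$ and $j'\ge j$.}
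\end{equation}
In particular, $[ij]$ is the only nonzero minor with index sum $i+j$.

\begin{cor}\label{smooth}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$, where $n\ge2$. For
every $m\ge1$, the ideal $\a$ of $X\times\PP^m\subset\PP^N$ satisfies
$$
\ara\a=\begin{cases}
N-1&\text{if $n=2$ and $d\ge3$,}\\
N-2&\text{otherwise.}
\end{cases}
$$
\end{cor}

\begin{proof}
By Theorem~\ref{main}, it remains to find $N-2=3m$ equations when $X\subset\PP^2$
is a line or a conic. Apart from conics in characteristic two, this is done in
\cite{BS,Va}; the following argument covers all cases. Impose the equation of
$X$ on each of the $m+1$ columns. In suitable coordinates, column $j$ then has
the form $(s_j,t_j,0)$ or $(s_j^2,s_jt_j,t_j^2)$, and $(s_it_j-s_jt_i)^d$ is a
bilinear function of columns $i$ and $j$. By \eqref{pivot}, the $2m-1$ sums
$$
\sum_{i<j,\ i+j=l}(s_it_j-s_jt_i)^d,\qquad 1\le l\le 2m-1,
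$$
vanish exactly when the columns are pairwise dependent.
\end{proof}

\section{Hyperplane sections}

The determinantal construction in the next proof is due to Barile and Terai,
who used it for Stanley--Reisner ideals \cite[Theorem~1, Case~1]{BT}. We adapt
it to arbitrary cones.

\begin{lemma}\label{section}
Let $Z$ be a closed cone in a vector space $V$, and let $H\subset V$ be the
kernel of a nonzero linear form $t$. Suppose that $Z\cap H$ is defined in $H$
by $s$ polynomials, and that $Z\setminus H$ is defined in $V\setminus H$ by $s$
polynomials. Then $Z$ is defined in $V$ by $s+1$ polynomials. These can be
taken homogeneous if the given ones are.
\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $V$, and $I$ the ideal of $Z$. Let
$g,h\in R^s$ be columns whose entries define $Z\cap H$ and $Z\setminus H$,
respectively. The ideal $(h)R_t\cap R$ defines the closure of $Z\setminus H$,
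so
$$
J=I\cdot\big((h)R_t\cap R\big)
$$
has zero set $Z$. Hence each $g_i$ has a power in $J+tR$. Passing to that power
and altering it by a multiple of $t$, we may assume that $g_i\in J$. Then
$g=Ah$ for an $s\times s$ matrix $A$ with entries in $IR_t$.

Let $D$ be a diagonal matrix with entries $t^{b_i}$, where $b_i\ge1$. For large
$b$ we have
$$
G=t^b\big(\det(A+D)-\det D\big)\in tI.
$$
The polynomial $G$ and the $s$ entries of $g+Dh$ vanish on $Z$. Consider any
common zero of these. If $t=0$ there, then $g=0$, and the point lies in
$Z\cap H$. If $t\neq0$, then $\det(A+D)=\det D\neq0$, so $(A+D)h=0$ gives
$h=0$, and the point lies in $Z\setminus H$.

In the homogeneous case, take the powers above so large that
$b_i=\deg g_i-\deg h_i$ is positive, and choose $A_{ij}$ homogeneous of degree
$\deg g_i-\deg h_j$. All $s+1$ polynomials are then homogeneous.
\end{proof}

For $c\ge1$, say that a cone $Z\subset V$ {\em has property $(P_c)$} if it is
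the zero set of $\dim V-1-c$ polynomials. For $Z(X,m)\subset\AA^{N+1}$, this
means that $\ara\a\le N-c$. By Lemma~\ref{section}, the property passes from
$Z\cap H\subset H$ to $Z\subset V$ whenever $Z\setminus H$ is defined in
$V\setminus H$ by at most $\dim V-c-2$ polynomials.

\begin{prop}\label{reduce}
Let $X\subsetneq\PP^n$ be a set-theoretic complete intersection of positive
dimension. Then $Z(X,m)$ has property $(P_c)$ in each of the following cases:
\begin{enumerate}
\item $m>c$, and $Z(X,m-1)$ has property $(P_c)$;
\item $\dim X>c$, and $Z(X',m)$ has property $(P_c)$ for a hyperplane section
$X'\subset\PP^{n-1}$ of $X$.
\end{enumerate}
The same holds if all equations are required to be homogeneous.
\end{prop}

\begin{proof}
Write $Z=Z(X,m)$, and let $f_1,\dots,f_k$ be forms defining $X$, where
$k=n-\dim X$. On the open set $z_{ij}\neq0$, the set $Z$ is defined by $nm+k$
forms: the $nm$ minors of size two that involve $z_{ij}$, and
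$f_1,\dots,f_k$ evaluated on column $j$.

(1) Choose coordinates so that $x_0,\dots,x_{n-k}$ have no common zero on $X$.
For $0\le i\le n+1$, let $V_i$ be the space of matrices in which the first $i$
entries of the last column vanish. Then $Z\cap V_{n+1}=Z(X,m-1)$. We pass from
$V_{i+1}$ to $V_i$ using $t=z_{im}$. If $i>n-k$, then $t$ vanishes on
$Z\cap V_i$, and the single equation $t$ suffices on $V_i\setminus V_{i+1}$.
If $i\le n-k$, then
$$
\dim V_i-(nm+k)=n+m+1-i-k\ge m+1\ge c+2,
$$
as required.

(2) Let the hyperplane be $x_0=0$. For $0\le j\le m+1$, let $V_j$ be the space
of matrices in which the first $j$ entries of row $0$ vanish. Then
$Z\cap V_{m+1}=Z(X',m)$. For $j\le m$ we pass from $V_{j+1}$ to $V_j$ using
$t=z_{0j}$, since
\[
\dim V_j-(nm+k)=n+m+1-j-k\ge\dim X+1\ge c+2.\qedhere
\]
\end{proof}

\section{Plane curves and surfaces in $\PP^3$}

A suitable syzygy saves one equation. This device is
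\cite[Lemma~2.7]{BCMM}, where it is traced to work of Barile.

\begin{lemma}\label{syzygy}
Let $R$ be a ring, and let $a,g\in R^s$ satisfy $a\cdot g=0$. If
$h\in\rad(a_1,\dots,a_s)$, then $\ara(g_1,\dots,g_s,h)\le s$.
\end{lemma}

\begin{proof}
Write $h^b=a\cdot v$ with $v\in R^s$. Since $a\cdot(g+hv)=h^{b+1}$, the entries
of $g+hv$ generate an ideal with the required radical.
\end{proof}

From now on, the columns of the matrix $(z_{ij})$ are denoted by $p,q$ when
$m=1$, and by $p,q,r$ when $m=2$.

\begin{example}
Let $C$ be a plane curve defined by a form $f$ whose degree $d$ is invertible
in $K$. Then $Z(C,1)$ is defined by $f(q)$ and the three entries of
$$
p\times q+f(p)\nabla f(p),
$$
where $\times$ is the cross product. Indeed, the dot product of this vector
with $p$ is $df(p)^2$. These four equations are not all homogeneous;
homogeneous ones are given in Proposition~\ref{line}.
\end{example}

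For the rest of this section, $X\subset\PP^n$ is the hypersurface defined by a
form $f$ of degree $d$. We choose coordinates in which $f$ is monic of degree
$d$ in $x_n$. Set $e=(0,\dots,0,1)$, and write $p'=(p_0,\dots,p_{n-1})$ for
$p\in K^{n+1}$. If $p\in\hX$ is nonzero, then $p'\neq0$. In that case $p'$ and
$q'$ are dependent exactly when
$$
q=\lambda p+\rho e\qquad\text{for some }\lambda,\rho\in K.
$$
We wish to detect the vanishing of $\rho$ by polynomials in $p$ and $q$.

\begin{lemma}\label{lift}
Let $i,j\ge0$, and let $\mu$ be a form of degree $d+i$. There is a polynomial
$\Phi(p,q)$ of bidegree $(d,i+j)$ such that
$$
\Phi(p,\lambda p+\rho e)=\mu(p)\lambda^i\rho^j
\qquad\text{for all $p\in\hX$ and $\lambda,\rho\in K$.}
$$
\end{lemma}

\begin{proof}
Substituting $\rho=q_n-\lambda p_n$ turns the right hand side into a sum of
terms $\nu(p)\lambda^sq_n^{i+j-s}$, where $\nu$ is a form of degree $d+s$.
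Modulo $f$, the form $\nu$ is a combination of monomials of degree less than
$d$ in the last variable. Each such monomial has at least $s$ factors $p_l$
with $l<n$. Distribute $\lambda^s$ over $s$ of these factors, and replace
$\lambda p_l$ by $q_l$.
\end{proof}

\begin{lemma}\label{delta}
There are a form $Q(x,\rho)$ and a polynomial $\Delta(p,q)$ of bidegree $(d,d)$
with the following properties.
\begin{enumerate}
\item If $p\in\hX$ and $q=\lambda p+\rho e$, then
$\rho^{2d}=Q(\lambda p,\rho)f(q)+\lambda^d\Delta(p,q)$.
\item Two vectors $p,q\in\hX$ are dependent if and only if $p',q'$ are
dependent and $\Delta(p,q)=0$.
\item There are vectors of polynomials $v(p,q)$ and $w(p,q)$ such that
$$
\Delta\equiv p'\cdot v\mod f(p)\qquad\text{and}\qquad
\Delta\equiv q'\cdot w\mod f(q).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The form $f(x+\rho e)-f(x)$ is monic of degree $d$ in $\rho$, and is divisible
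by $\rho$. Division with remainder gives
$$
\rho^{2d}=Q(x,\rho)\big(f(x+\rho e)-f(x)\big)+\sum_{j=1}^{d-1}S_j(x)\rho^j,
$$
where $S_j$ is a form of degree $2d-j$. By Lemma~\ref{lift}, there is a
polynomial $\Delta$ of bidegree $(d,d)$ with
$$
\Delta(p,\lambda p+\rho e)=\sum_{j=1}^{d-1}S_j(p)\lambda^{d-j}\rho^j
\qquad\text{for }p\in\hX.
$$
Setting $x=\lambda p$ proves (1).

Assertion (2) is clear for $p=0$. For $p\neq0$, one implication holds because
$\Delta(p,\lambda p)=0$, and the other follows from (1). Assertion (3) holds
because every form of degree $d$ lies in the ideal
$(x_0,\dots,x_{n-1},f)$.
\end{proof}

\begin{prop}\label{line}
With the notation of Lemma~\ref{delta}:
\begin{enumerate}
\item If $n=2$, then $Z(X,1)$ is defined by the four forms $f(p)$, $f(q)$,
$p_0q_1-p_1q_0$, and $\Delta(p,q)$.
\item If $n=3$, then $Z(X,1)$ is defined by five polynomials, namely $f(p)$,
$f(q)$, and the three entries of $p'\times q'+\Delta v$.
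\end{enumerate}
\end{prop}

\begin{proof}
Both statements follow from Lemma~\ref{delta}(2). For the second, note that
$p'\cdot(p'\times q'+\Delta v)=\Delta^2$ when $f(p)=0$.
\end{proof}

\begin{prop}\label{plane}
If $n=3$, then $Z(X,2)\subset\AA^{12}$ is defined by nine polynomials.
\end{prop}

\begin{proof}
Each term of $\Delta(p,q)Q(\lambda q,\rho)$ is a monomial in $p$ times an
expression $\mu(q)\lambda^i\rho^j$ with $\deg\mu=d+i$. Lemma~\ref{lift}
therefore yields a polynomial $\Gamma(p,q,r)$, homogeneous of degree $d$ in
$q$, such that
\begin{equation}\label{gamma}
\Gamma(p,q,\lambda q+\rho e)=\Delta(p,q)Q(\lambda q,\rho)
\qquad\text{for }q\in\hX.
\end{equation}
Put $\delta=\Delta(p,r)$, $v=v(p,r)$, and $w=w(p,r)$, and define
$\alpha=(\alpha_0,\alpha_1,\alpha_2)$ and $\beta=(\beta_0,\beta_1,\beta_2)$ by
$$
\alpha=p'\times q'+\delta\,(q'\cdot w)\,v,\qquad
\beta=p'\times r'+\delta\,(r'\cdot w)\,v.
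$$
Consider the three entries of $q'\times r'$ together with the seven polynomials
\begin{gather*}
f(p),\qquad f(q),\qquad f(r)+\Delta(p,q),\\
\alpha_0,\qquad\alpha_1+\beta_0,\qquad\alpha_2^d+\beta_1+\Delta(q,r),\qquad
\beta_2^d+\Gamma.
\end{gather*}
We have $q'\cdot(q'\times r')=0$ and $\alpha_0\in(q_0,q_1,q_2)$. By
Lemma~\ref{syzygy}, the entries of $q'\times r'$ and $\alpha_0$ can be replaced
by three polynomials. It is thus enough to show that the ten polynomials define
$Z(X,2)$.

On $Z(X,2)$, the polynomial $\Delta$ vanishes on every pair of columns, so
$\alpha=\beta=0$. Also $\Gamma=0$, by homogeneity if $q=0$ and by \eqref{gamma}
otherwise. Hence all ten polynomials vanish there.

Conversely, let $(p,q,r)$ be a common zero. We claim that
\begin{equation}\label{claim}
\text{$q,r$ are dependent},\qquad f(r)=\Delta(p,q)=0,\qquad\alpha=\beta=0.
\end{equation}
If $q=0$, then $\Delta(p,q)$, $\Delta(q,r)$, $\Gamma$, and $\alpha$ vanish, and
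the equations give $f(r)=0$ and $\beta=0$. If $q\neq0$, then
$r=\lambda q+\rho e$ for some $\lambda$ and $\rho$, and so
$\beta=\lambda\alpha$. The equations give in turn
$\alpha_0=\beta_0=\alpha_1=\beta_1=0$, and then
$$
\lambda^d\Delta(q,r)=-\lambda^d\alpha_2^d=-\beta_2^d=\Gamma
=\Delta(p,q)Q(\lambda q,\rho)=-f(r)Q(\lambda q,\rho).
$$
Lemma~\ref{delta}(1), applied to $q$ and $r$, shows that $\rho=0$. Thus
$r=\lambda q$, so $f(r)=\Delta(q,r)=0$. The equations now give $\Delta(p,q)=0$
and $\alpha_2=0$, which proves \eqref{claim}.

Since $f(p)=f(r)=0$, Lemma~\ref{delta}(3) gives $\delta^3=p'\cdot\beta=0$.
Therefore $p'\times q'=\alpha=0$ and $p'\times r'=\beta=0$. By
Lemma~\ref{delta}(2), the pairs $p,q$ and $p,r$ are dependent as well, so
$(p,q,r)\in Z(X,2)$.
\end{proof}

\section{Curves of arbitrary codimension}

In higher codimension there is much freedom in the choice of forms defining $X$
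as a set. We use it to make the forms simple along a linear subspace. The proof
combines general position with the Euclidean algorithm, the latter in the
spirit of \cite{EE}.

\begin{lemma}\label{move}
Let $X\subset\PP^n$ be the zero set of $k$ forms, and let $\Lambda$ be a linear
subspace of dimension $k-1$ that meets $X$ in a single point $e$. Then $X$ is
the zero set of forms $f_1,\dots,f_k$ whose restrictions to $\Lambda$ are
$$
0,\ u_2^{d_2},\ \dots,\ u_k^{d_k},
$$
where $u_2,\dots,u_k$ is a basis of the linear forms on $\Lambda$ vanishing at
$e$.
\end{lemma}

\begin{proof}
We may assume that $k\ge2$. Start with any forms $f_1,\dots,f_k$ defining $X$.
A {\em move\/} either reorders them or replaces one $f_i$ by a homogeneous
expression $f_i^a+\sum_{j\neq i}b_jf_j$ with $a\ge1$. Moves preserve the zero
set, and a move performed on the restrictions to $\Lambda$ lifts to $\PP^n$. We
may therefore work on $\Lambda$. Write its coordinate ring as $B[y]$, where $B$
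is generated by the linear forms vanishing at $e$, and let
$\pi:\Lambda\setminus\{e\}\to\PP^{k-2}$ be the projection from $e$.

We first arrange that, for $0\le j\le k-1$, the zero set $C_j$ of
$f_1,\dots,f_j$ in $\Lambda$ is a cone of dimension $k-1-j$ with vertex $e$; in
particular, $C_{k-1}=\{e\}$. Suppose this has been done up to $C=C_j$, and that
$c=\dim C\ge1$. Give $C$ its reduced structure. Call the remaining forms
$h_0,\dots,h_c$. Their only common zero on $C$ is $e$, and we perform moves on
these forms alone.

For $1\le i\le c$, replace $h_i$ by $h_i^a+b_ih_0$, with $a$ large and the
$b_i$ general. Let $T$ be the subscheme of $C$ defined by the new
$h_1,\dots,h_c$. The form $h_0$ has no zero on $T\setminus\{e\}$. A subscheme
of length $s\le2$ on which $h_0$ has no zero imposes $sc$ independent affine
linear conditions on $(b_1,\dots,b_c)$. Counting dimensions with $s=1$ shows
that $T$ is finite. We shall use the following observation.

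\begin{itemize}
\item[$(*)$] Suppose that for each large $a$ we have a form $F_a$ of degree
$a\deg h_0$ that agrees with $h_0^a$ on the scheme $T\setminus\{e\}$, and that
the degree of $F_a$ in $y$ is bounded. Then, for large $a$, a move replaces
$h_0$ by a form that agrees with $F_a$ on $C$.
\end{itemize}

Indeed, the orders of $F_a$ and $h_0^a$ at $e$ tend to infinity, so
$F_a-h_0^a$ vanishes on all of the finite scheme $T$ for large $a$. A
homogeneous ideal agrees with its saturation in large degrees. Hence, for large
$a$, this difference lies in $(h_1,\dots,h_c)$ modulo the ideal of $C$.

Suppose that $c\ge2$. The subschemes of length two of the lines on $C$ through
$e$ form a family of dimension $c+1<2c$, so none of them lies in
$T\setminus\{e\}$. The fibers of $\pi$ on $T\setminus\{e\}$ thus have length at
most one, and $\pi$ embeds this finite scheme in $\PP^{k-2}$. Consequently we
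can choose the forms $F_a$ in $B$. Each component of $\pi(C\setminus\{e\})$ has
positive dimension, so we can also ensure that $F_a$ vanishes on no component
of $C$. We take the form given by $(*)$ as $f_{j+1}$.

Suppose that $c=1$, so that $C$ is a union of lines $L_i$ through $e$, and
$h_1$ vanishes identically on none of them. Choose a linear form $u\in B$ with
no zero on $C\setminus\{e\}$. Setting $u=1$, we view a form as a polynomial in
$y$ on each affine line $L_i\setminus\{e\}$. Let $\nu$ be the largest of the
degrees of $h_1$ on these lines. If $\nu=0$, take $f_{j+1}=h_1$. Otherwise, let
$r_i$ be the remainder of $h_0^a$ on division by $h_1$ on $L_i\setminus\{e\}$,
except that we put $r_i=1$ when $h_1$ is constant there. Each $r_i$ has degree
less than $\nu$, and is nonzero since $h_0$ and $h_1$ are coprime on
$L_i\setminus\{e\}$. For large $a$, interpolation at the finitely many points
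of $\pi(C\setminus\{e\})$ gives a form $F_a$ of degree $a\deg h_0$, and of
degree less than $\nu$ in $y$, that restricts to $r_i$ for every $i$. Apply
$(*)$ and interchange $h_0$ and $h_1$. The new $h_1$ again vanishes identically
on no $L_i$, and $\nu$ has decreased. After finitely many such steps we reach
$\nu=0$. This completes the construction of the cones $C_j$.

Now choose general linear forms $u_2,\dots,u_k\in B$, and put $u_1=0$. Since
$C_{j-1}$ is a cone of dimension $k-j$, the only common zero of
$u_{j+1},\dots,u_k$ on it is $e$. We treat $j=k,k-1,\dots,1$ in turn. At stage
$j$, the forms $f_{j+1},\dots,f_k$ are already powers of $u_{j+1},\dots,u_k$,
so $e$ is the only common zero of the $f_i$ with $i\neq j$. The ideal they
generate contains $f_j^a$ and $u_j^{a\deg f_j}$ for large $a$. A move therefore
replaces $f_j$ by a power of $u_j$.
\end{proof}

\begin{theorem}\label{curves}
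Let $X\subset\PP^n$, where $n\ge2$, be a curve that is the zero set of $n-1$
forms. Then $Z(X,1)\subset\AA^{2n+2}$ is defined by $2n$ polynomials.
\end{theorem}

\begin{proof}
Fix $e\in X$. The projection of $X\setminus\{e\}$ from $e$ has dimension at
most one, so there is a linear subspace $\Lambda$ of codimension two with
$\Lambda\cap X=\{e\}$. By Lemma~\ref{move}, we may choose coordinates, and
forms $f_1,\dots,f_{n-1}$ of positive degrees $d_s$ defining $X$, such that
$\Lambda=\{x_0=x_1=0\}$ and
\begin{equation}\label{adapted}
f_1\equiv0,\qquad f_s\equiv x_s^{d_s}\quad(2\le s\le n-1)
\qquad\mod(x_0,x_1).
\end{equation}
Put $f_n=0$ and $[ij]=p_iq_j-p_jq_i$, and define
$$
g_l=\sum_{i<j\le n,\ i+j=l}[ij],\qquad g'_l=\sum_{i<j<n,\ i+j=l}[ij].
$$
Grouping terms in the manner of Schmitt and Vogel \cite{SV}, we set
$$
G_s=g'_{n+s}+f_s(p)+f_{s-1}(q)\qquad\text{for }2\le s\le n.
$$
We claim that $Z(X,1)$ is the zero set of the $2n+1$ polynomials
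\begin{equation}\label{list}
g_1,\dots,g_{n+1},\qquad f_1(p),\qquad G_2,\dots,G_n.
\end{equation}
They vanish on $Z(X,1)$. For the converse, note that if $p,q$ are independent
and $g_1,\dots,g_{n+1}$ vanish, then the pivot $(i,j)$ satisfies $i+j\ge n+2$
by \eqref{pivot}, and so $i\ge2$. Thus
\begin{equation}\label{dichotomy}
g_1=\dots=g_{n+1}=0\quad\Longrightarrow\quad
\text{$p,q$ are dependent, or $p,q\in\hL$.}
\end{equation}

Let $(p,q)$ be a common zero of \eqref{list}, and let $p',q'$ be obtained by
deleting the last coordinate. Suppose that $p',q'$ are independent. Then the
pivot has $j<n$, and $s=i+j-n$ satisfies $2\le s<i$. The coordinates of $p$ and
$q$ of index at most $s$ vanish, so $f_s(p)=f_{s-1}(q)=0$ by \eqref{adapted}.
This gives $G_s=[ij]\neq0$, a contradiction. Hence $p',q'$ are dependent, and
every $g'_l$ vanishes.

By \eqref{adapted}, the forms $f_s$ do not involve $x_n$ on $\hL$. In either
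case of \eqref{dichotomy}, there are therefore a vector $x$ and scalars
$\sigma,\tau$ with
$$
f_s(p)=\sigma^{d_s}f_s(x)\quad\text{and}\quad f_s(q)=\tau^{d_s}f_s(x)
\qquad\text{for }1\le s\le n-1.
$$
If $\sigma=0$, then all $f_s(p)$ vanish, and the $G_s$ show that all $f_s(q)$
vanish too. If $\sigma\neq0$, then $f_{s-1}(p)=0$ implies $f_{s-1}(q)=0$, and
$G_s$ then gives $f_s(p)=0$. Starting from $f_1(p)=0$, we reach the same
conclusion. Thus $p,q\in\hX$. As $\hX\cap\hL$ is a line, \eqref{dichotomy}
shows that $p,q$ are dependent. This proves the claim.

It remains to save one equation. Write the column $g=(g_1,\dots,g_{n+1})$ as
$Mq$, where $M$ is a square matrix of linear forms in $p$. Then $Mp=0$. By
\eqref{dichotomy}, the kernel of $M$ is exactly $Kp$ at every point $p$ with
$(p_0,p_1)\neq0$, so the adjugate $\adj M$ is nonzero at such points. Since
$M\adj M=0$, each column of $\adj M$ is $p$ times a rational function, and this
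function is a polynomial because $p_0,\dots,p_n$ have no common factor. Thus
$\adj M=pa$ for a row $a$ of polynomials in $p$. From $(\adj M)M=0$ we get
$aM=0$, and so $a\cdot g=0$. The entries of $a$ vanish simultaneously only
where $p_0=p_1=0$, whence
$$
f_1(p)\in(p_0,p_1)\subseteq\rad(a).
$$
By Lemma~\ref{syzygy}, we may replace $g_1,\dots,g_{n+1},f_1(p)$ by $n+1$
polynomials.
\end{proof}

\section{Lower bounds from \'etale cohomology}

For smooth varieties and homogeneous equations, the lower bounds we need are in
\cite{SW} and \cite{Va}. Our equations need not be homogeneous, so we apply the
same method to the complement of the affine cone, as is done in \cite{BS}.

\begin{theorem}\label{lower}
Let $X\subset\PP^n$ be a closed set of positive dimension, let $m\ge1$, and let
$\a$ be the ideal of $X\times\PP^m\subset\PP^N$. Then $\ara\a\ge N-2$. If
$H^1_\et(X;\ZZ/\ell\ZZ)\neq0$ for a prime $\ell$ invertible in $K$, then
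$\ara\a\ge N-1$.
\end{theorem}

\begin{proof}
Put $Y=X\times\PP^m$, $Z=Z(X,m)$, and $s=\ara\a$. All cohomology is \'etale,
with coefficients in $\ZZ/\ell\ZZ$ for a prime $\ell$ invertible in $K$, and
$h^j$ denotes the dimension of $H^j$.

The set $U=\AA^{N+1}\setminus Z$ is a union of $s$ affine open sets. An affine
variety has no cohomology above its dimension \cite[VI.7.2]{Milne}, so the
Mayer--Vietoris sequence gives $H^i(U)=0$ for $i>N+s$. By Poincar\'e duality
\cite[VI.11.1]{Milne}, $H^{j+1}_c(U)=0$ for $j\le N-s$. The exact sequence
$$
H^j_c(\AA^{N+1})\longrightarrow H^j_c(Z)\longrightarrow H^{j+1}_c(U)
$$
now shows that $H^j_c(Z\setminus\{0\})=H^j_c(Z)=0$ for $2\le j\le N-s$.

The variety $Z\setminus\{0\}$ is the complement of the zero section in a line
bundle $L$ over $Y$, and $H^j_c(L)\cong H^{j-2}(Y)$. From the exact sequence
$$
H^j_c(L)\longrightarrow H^j(Y)\longrightarrow H^{j+1}_c(Z\setminus\{0\})
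$$
we conclude that
\begin{equation}\label{betti}
h^j(Y)\le h^{j-2}(Y)\qquad\text{for }1\le j\le N-s-1.
\end{equation}
The K\"unneth formula gives $h^1(Y)=h^1(X)$ and $h^2(Y)=h^2(X)+h^0(Y)$. If
$h^1(X)\neq0$, then $j=1$ lies outside the range in \eqref{betti}, so
$s\ge N-1$. In general, choose an irreducible curve in $X$, and take $\ell$ not
dividing its degree. The hyperplane class is nonzero on the normalization of
this curve, so $h^2(X)\neq0$. Hence $j=2$ lies outside the range, and
$s\ge N-2$.
\end{proof}

\begin{remark}\label{fields}
Let $X$ be a hypersurface defined over a field $K_0$, and suppose that some
$K_0$-point of $\PP^n$ lies outside $X$. We can then make $f$ monic in $x_n$
over $K_0$, and take $x_0=0$ as the hyperplane at each step of the reduction.
All constructions in Sections~2 and~3 take place over $K_0$. Since the
arithmetic rank cannot increase under field extension, Theorem~\ref{main}
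holds for $X$ over $K_0$, with the cohomology in (2) computed over the
algebraic closure. The hypothesis is automatic when $K_0$ is infinite, and by
Hasse's bound it holds for smooth plane cubics over finite fields. In
particular, we recover the arithmetic rank found in \cite{SW} over every field.
\end{remark}

\begin{remark}
For smooth plane curves of degree at least three, Theorem~\ref{main} shows that
the least number of {\em homogeneous\/} equations is also $N-1=3m+1$. The
equations in Propositions~\ref{line}(2) and~\ref{plane}, and in
Theorem~\ref{curves}, are in general not homogeneous. For a hypersurface of
dimension at least two, the least number of homogeneous equations is $N-2$ or
$N-1$, and we have not decided which. The second possibility would give a
homogeneous ideal whose arithmetic rank is not attained by forms; the existence
of such an ideal is mentioned as an open problem in \cite{Va}.
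\end{remark}

\begin{remark}
Theorem~\ref{main} does not decide between $N-2$ and $N-1$ for complete
intersections whose dimension and codimension are both at least two. By
Proposition~\ref{reduce}, the value $N-2$ for all of them would follow from the
cases $X\times\PP^1$ and $X\times\PP^2$ with $X$ a surface. It also leaves
these two values for curves with vanishing first cohomology, such as rational
cuspidal plane curves.
\end{remark}

\end{document}
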